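\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grad}{\mathrm{Grad}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Map}{\mathrm{Map}}
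\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\disc}{disc}

\title{The motivic integral identity for arbitrary\\ $(-1)$-shifted symplectic Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the integral identity for the motivic Behrend function of every oriented, quasi-separated $(-1)$-shifted symplectic Artin stack. Bu proved it for $1$-stacks that are Nisnevich locally quotients of affine varieties by reductive groups. We assume no local structure and nothing about stabilizers, we allow higher stacks such as moduli of perfect complexes, and we invert only the Lefschetz motive. The main new ingredient is an algebraization theorem for formal maps from $[\A^1/\Gm]$ to higher Artin stacks in characteristic zero.
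\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\begin{para}
Fix an algebraically closed field $\K$ of characteristic zero and an oriented $(-1)$-shifted symplectic derived Artin stack $\X$ over $\K$ \cite{PTVV}, with classical truncation $X$. The examples to keep in mind are the moduli stacks of coherent sheaves and of perfect complexes on a Calabi--Yau threefold. Locally, $X$ is a critical locus. The motivic vanishing cycles of the local potentials give the \emph{motivic Behrend function} $\nu_\X$, from which motivic Donaldson--Thomas invariants are built \cite{KS,BJM,BBBBJ}.

Write $\Theta=[\A^1/\Gm]$. Halpern-Leistner's stacks \cite{HL} of \emph{graded points} $\Grad(\X)=\Map(B\Gm,\X)$ and of \emph{filtered points} $\Filt(\X)=\Map(\Theta,\X)$ fit into a correspondence
\[
\Grad(\X)\xleftarrow{\ \gr\ }\Filt(\X)\xrightarrow{\ \ev_1\ }\X ,
\]
given by restriction to the closed point and to the open point of $\Theta$. For moduli of sheaves, it contains the correspondence that defines the Hall algebra.
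\end{para}

\begin{para}
Bu \cite[Theorem 4.2.2]{Bu} proved the \emph{motivic integral identity}
\begin{equation}\label{eq-bu}
\gr_!\,\ev_1^*(\nu_\X)=\LL^{\vdim\Filt(\X)/2}\cdot\nu_{\Grad(\X)} ,
\end{equation}
which underlies wall-crossing formulae. The hypothesis there is that $X$ is a $1$-stack with a Nisnevich cover by stacks $[\Spec A/\GL(n)]$. This forces all closed points to have reductive stabilizers, and it excludes complexes with negative self-extensions. The identity is proved in a ring where $\LL$ and all the $\LL^n-1$ are inverted.
\end{para}

\begin{para}
Our main result, Theorem~\ref{thm-main}, removes these restrictions. Let $\M(k)$ be the ring of monodromic motives over a field $k$, with the usual relation on double covers, in which only $\LL$ is inverted (\S\ref{para-ring}).

\begin{theorem*}
Let $\X$ be any oriented $(-1)$-shifted symplectic Artin stack, possibly a higher stack, with arbitrary stabilizers. For every field $k\supset\K$ and every $\gamma\in\Grad(\X)(k)$,
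\[
\int_{\varphi\in\gr^{-1}(\gamma)}\nu_\X(\ev_1(\varphi))
=\LL^{\vdim_\gamma\Filt(\X)/2}\cdot\nu_{\Grad(\X)}(\gamma)
\qquad\text{in }\M(k).
\]
\end{theorem*}

The only hypotheses left are the orientation, which enters the definition of $\nu_\X$, and the finiteness conventions of \S\ref{para-conv}. We neither assume nor assert that $\Grad(\X)$ and $\Filt(\X)$ are algebraic. We show that both sides make sense regardless, and that they have their usual meaning in the algebraic case.

Since $k$ is arbitrary, the theorem also gives the identity in families. In particular, \eqref{eq-bu} holds as it stands for all algebraic stacks with affine stabilizers, that is, whenever the rings of \cite{Bu} are defined (Corollary~\ref{cor-affine}).
\end{para}

\begin{para}
No equivariant algebraic charts are available to us, so we work in the formal neighbourhood of $\gamma$. There $X$ is described by a $\Gm$-invariant power series $f$. The points $\ev_1(\varphi)$ do not lie in this neighbourhood, and two steps are needed to reach them.

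First, Theorem~\ref{thm-alg} says that over a field, a map from the formal completion of $\Theta$ to any Artin stack extends uniquely to $\Theta$. For $1$-stacks with affine stabilizers this follows from Tannaka duality and coherent completeness \cite{HR,AHR}. Our proof is different. We replace $\Gm$ by its generic point, so that only discrete valuation rings and fields occur, and then use the structure of algebraic groups.

Second, Lemma~\ref{lem-value} computes $\nu_\X(\ev_1(\varphi))$ from $f$. We compare potentials at the generic point of the formal arc defined by $\varphi$, and descend the comparison from $K((t))$ to $K$.

The theorem then reduces to a local identity for $f$, Theorem~\ref{thm-local}.
\end{para}

\begin{para}
We now compare with earlier work other than \cite{Bu}.

The local identity goes back to a conjecture of Kontsevich--Soibelman \cite[Conjecture 4]{KS}. It was proved in various forms by L\^e \cite{Le}, Nicaise--Payne \cite{NP}, L\^e--Nguyen \cite{LN} and Nguyen \cite{Ng}. Pham \cite{Pham}, extending work of Ivorra, lifted it to motivic homotopy theory for algebraic spaces with a $\Gm$-action. For us it is an auxiliary result. We include a proof because we need power series, arbitrary weights and non-closed fields at the same time. The description of motivic weights by minimal potentials is also an idea from \cite{KS}.

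Kinjo--Park--Safronov \cite[Theorem B]{KPS} and Descombes \cite{Des} proved analogues of \eqref{eq-bu} for the Donaldson--Thomas sheaf on $1$-stacks with affine stabilizers, using equivariant charts. Such results concern realizations, and do not give identities in the Grothendieck ring of varieties.
\end{para}

\begin{para}[Conventions]\label{para-conv}
All fields contain $\K$. An \emph{Artin stack} is a union of open $n$-geometric substacks \cite{HAG}, where $n$ may vary. As in \cite{Bu}, stacks are locally of finite type and quasi-separated. For higher stacks, the latter means that all iterated diagonals are quasi-compact. Shifted symplectic stacks are locally of finite presentation.

A \emph{chart} is a smooth morphism from an affine scheme, or from an affine derived scheme. A \emph{variety} is a separated scheme of finite type over a field. \emph{Piecewise} means after a finite stratification. For a vector space $V$ over $k$, we write $k[[V]]$ for its ring of formal functions at $0$, and $\m$ for the maximal ideal. Two power series are \emph{equivalent} if they differ by a change of coordinates.
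\end{para}

\section{Motivic vanishing cycles}

This section defines the motivic Behrend function of a higher stack. Its value at a point will depend only on the formal neighbourhood of that point.

\subsection{Rings of motives}

\begin{para}[The coefficient ring]\label{para-ring}
For a variety $S$, take the Grothendieck group of $S$-varieties with good $\hat\mu$-action, with $\LL=[\A^1]$ inverted and with the convolution product \cite[\S2.1]{BJM}. One of its relations says that $[Z\times\A^n]$ does not depend on the linear action chosen on $\A^n$. Put $\LL^{1/2}=1-[\mu_2]$, and $\Upsilon(P)=\LL^{-1/2}(1-[P])$ for a $\mu_2$-torsor $P$. Let $\M(S)$ be the quotient by the subgroup generated by the elements
\[
p_!\bigl(a\cdot(\Upsilon(P\otimes P')-\Upsilon(P)\,\Upsilon(P'))\bigr),
\]
where $p\colon S'\to S$ is a morphism of varieties, and $a$, $P$, $P'$ live on $S'$. This is the universal quotient that makes $\Upsilon$ multiplicative and retains products, pullbacks and pushforwards. It therefore maps to the ring $\hat\M{}^{\hat\mu}(S)$ of \cite[\S2.1]{Bu}. Over a field $k$, we identify $\mu_2$-torsors with classes in $k^\times/k^{\times2}$.

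By spreading out and noetherian induction, \emph{an element of $\M(S)$ is determined by its values in $\M(k(s))$ at all points $s\in S$.}

A \emph{motivic function} $a$ on a stack $Y$ assigns an element $a(y)\in\M(K)$ to each isomorphism class of points $y\in Y(K)$, compatibly with field extensions. It is \emph{constructible} if its pullback to every variety $S$ comes from $\M(S)$. Suppose that all field-valued points lift along a morphism of Artin stacks $Y'\to Y$. Then maps from varieties lift piecewise, so constructibility can be checked on $Y'$.
\end{para}

\begin{lemma}\label{lem-lift}
Let $Y$ be a classical or derived Artin stack over a noetherian $\K$-algebra. Every point $y\in Y(K)$ lifts to a $K$-point of some chart.
\end{lemma}

\begin{proof}
We adapt the argument of \cite[Chapter 6]{LMB}. We may assume that the truncation of $Y$ is an $n$-stack. The point lifts to a chart $U$ over a finite extension $K[z]/(p)$, of degree $d$ say. Let $B$ be the scheme of monic separable polynomials of degree $d$, and $B'\to B$ the universal finite \'etale cover. Let $Y'$ be the Weil restriction of $U\times B'$ along $Y\times B'\to Y\times B$. Then $y$ lifts to $Y'(K)$.

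\'Etale locally on $B$, the stack $Y'$ is the product of $B$ with the $d$-th fibre power of $U$ over $Y$. So it is smooth over $Y$, and its truncation is an $(n-1)$-stack if $n>0$. If $n=0$, its truncation is quasi-affine over $B$, hence a scheme. We conclude by induction.
\end{proof}

\begin{para}[Unipotent stacks]\label{para-unip}
We use two results of To\"en \cite[\S\S2.2--2.3]{Toen} on an Artin stack $Z$ of finite type. The homotopy sheaves $\pi_i(Z,z)$, $i\geq1$, at field-valued points are algebraic groups. Moreover, $Z$ has a finite stratification by \emph{gerbes}, whose sheaves $\pi_0$ are algebraic spaces. After refining the stratification, these spaces are affine varieties.

Call $Z$ \emph{unipotent} if all the groups $\pi_i(Z,z)$ are unipotent. Vector groups have no higher Galois cohomology. Hence, by d\'evissage, a unipotent gerbe over a field has exactly one rational point up to isomorphism. Spreading out, we find a variety $M\to Z$ that is bijective on isomorphism classes of $K$-points for all $K$. Call it a \emph{presentation}. Any two presentations are piecewise isomorphic. For a constructible function $a$, define
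\[
\int_Za=\int_M\LL^{e_Z}\cdot a,\qquad
e_Z(z)=\sum_{i\geq1}(-1)^i\dim\pi_i(Z,z).
\]
The \emph{volume} of $Z$ is $\int_Z1$. For instance, $K(\Ga,i)$ has volume $\LL^{(-1)^i}$, as in \cite{Toen}.
\end{para}

\begin{lemma}\label{lem-fubini}
Let $p\colon Z'\to Z$ be a morphism of unipotent stacks whose fibres over field-valued points all have volume $\LL^c$. Then $\int_{Z'}p^*a=\LL^c\int_Za$.
\end{lemma}

\begin{proof}
Choose presentations such that $p$ lifts to $M'\to M$. For $z\in M(K)$, a presentation of the unipotent stack $Z'_z$ maps piecewise to $M'_z$. Its points over $z'\in M'_z$ are parametrized by the cosets of the image of $\pi_1(Z',z')$ in $\pi_1(Z,z)$. These cosets form an affine space. By the homotopy exact sequence, its dimension plus $e_{Z'_z}$ equals $e_{Z'}(z')-e_Z(z)$. Thus
\[
\LL^{c+e_Z(z)}=\int_{M'_z}\LL^{e_{Z'}} .
\]
Multiply by $a(z)$ and integrate over $M$.
\end{proof}

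\subsection{Motivic vanishing cycles for power series}

\begin{para}[Regular functions]\label{para-dl}
Let $g$ be a function on a smooth variety. Denef--Loeser \cite{DL} define its nearby cycle $\psi_g\in\M(g^{-1}(0))$, with $\psi_0=0$. It is defined through jets, so its value at a point depends only on the formal germ of $g$. We have $h_!\psi_{g\circ h}=\psi_g$ if $h$ is a proper birational morphism of smooth varieties that is an isomorphism over $\{g\neq0\}$.

Suppose that $g=u\prod_{i\in I}z_i^{N_i}$ near $p$, where $u$ is a unit, the $z_i$ are part of a regular system of parameters, and $N_i>0$. Put $m_I=\gcd_{i\in I}N_i$. Then
\begin{equation}\label{eq-monomial}
\psi_g(p)=(1-\LL)^{|I|-1}\,\bigl[\{\tau\in\Gm\mid u(p)\,\tau^{m_I}=1\}\bigr],
\end{equation}
with $\mu_{m_I}$ scaling $\tau$.

The Thom--Sebastiani theorem \cite{DL,GLM} says that $1-\psi$ is multiplicative for sums of germs in separate variables. For a non-degenerate quadratic form $q$, it gives $1-\psi_q(0)=\LL^{\rk q/2}\,\Upsilon(\disc q)$.
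\end{para}

\begin{para}[Power series]
Let $f$ be a non-zero function on an integral, regular, excellent $\K$-scheme $U$. A \emph{log resolution} is a sequence of blow-ups $h\colon Z\to U$ with centres over $\{f=0\}$, such that $Z$ is regular and the zero locus of $f$ on $Z$ has simple normal crossings. Temkin \cite[\S1.1]{Tem} constructs one that is functorial for regular morphisms.

Suppose that the zero locus of $f$ on a regular scheme $Z$ has normal crossings, not necessarily simple. For a point $p$ of this locus, let $\Psi(p)$ be the value at the origin of the nearby cycle of the initial form of $f$ on $T_pZ$. At a simple crossing, $\Psi(p)$ is given by \eqref{eq-monomial}.

For $0\neq f\in\m\subset K[[V]]$, choose a log resolution $h$ and put
\[
\psi(f)=\int_{h^{-1}(0)}\Psi,\qquad \phi(f)=1-\psi(f).
\]
Set $\psi(0)=0$ and $\phi(0)=1$. See \cite{LN2} for an approach through integration on formal schemes.
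\end{para}

\begin{lemma}
The class $\psi(f)\in\M(K)$ does not depend on $h$.
\end{lemma}

\begin{proof}
Two log resolutions are dominated by a third. By weak factorization \cite[\S1.2]{AT}, they are linked by blow-ups and blow-downs of regular schemes on which $D=\{f=0\}$ has normal crossings. The centres $C\subset D$ are regular and have normal crossings with $D$. It suffices to prove $\int_{b^{-1}(p)}\Psi=\Psi(p)$ for such a blow-up $b$ and $p\in C$. This also shows that $\Psi$ is constructible at each stage, since such blow-ups make the crossings simple.

Choose a coefficient field $\kappa\supset\K$ of the completed local ring at $p$. After a finite Galois extension of $\kappa$, the centre and the branches of $D$ are cut out by members of one coordinate system. Consider the linear sections of $\m\to\m/\m^2$ that send the conormal space of each of these subschemes into its ideal. They form a non-empty Galois-stable affine space, so averaging gives one defined over $\kappa$. In the resulting coordinates, $C$ is linear, and $f$ is its initial form times a unit with constant term $1$. Rescaling all coordinates by a root of this unit removes it.

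We are reduced to a polynomial on a vector space and a linear centre. The same linearization shows that $\Psi=\psi_f$ on a variety. The equality now follows from \S\ref{para-dl}.
\end{proof}

\begin{para}\label{para-regular}
Log resolutions pull back along regular morphisms. So if $h$ is a log resolution of $(U,f)$, and $j\colon\Spec K[[V]]\to U$ is regular with closed point $u\in f^{-1}(0)(K)$, then
\begin{equation}\label{eq-regular}
\psi(j^*f)=\int_{h^{-1}(u)}\Psi .
\end{equation}
Recall that a flat local homomorphism of excellent local $\Q$-algebras with regular closed fibre is regular \cite{Andre}. It follows that $\phi$ is compatible with field extensions, is unchanged by adding unused variables, and agrees with \S\ref{para-dl} on germs of regular functions. Also, $\phi(f)=0$ if $f\notin\m^2$.
\end{para}

\begin{lemma}\label{lem-series}
Let $f,f'\in\m\subset K[[V]]$, and let $(\partial f)$ be the Jacobian ideal of $f$.
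\begin{enumerate}
\item[\textup{(i)}] If $f\in\m^3$ and $f'-f\in(\partial f)^2$, then $f$ and $f'$ are equivalent by a change of coordinates that is the identity modulo $(\partial f)$.
\item[\textup{(ii)}] If $f$ and $f'$ are equivalent over $K((t))$, then they are equivalent over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Tougeron's lemma. Let $p$ be the column of partial derivatives of $f$. Write $f'-f=p^{\mathsf T}cp$ and $f(z+y)=f(z)+p^{\mathsf T}y+y^{\mathsf T}R(z,y)\,y$, where $R(0,0)=0$. The matrix equation $b=c-b^{\mathsf T}R(z,bp)\,b$ is solved by $\m$-adic iteration. Then $z\mapsto z+bp$ is the required change of coordinates.

For (ii), let $J_n$ be the $K$-variety of automorphisms of $K[[V]]/\m^{n+1}$ that carry $f$ to $f'$. It is a torsor under a linear algebraic group $G_n$. The images of $G_{n'}$ in $G_n$ stabilize as $n'$ grows, and hence so do the images of $J_{n'}$. The stable images $\bar J_n$ are torsors under the stable images $\bar G_n$, and have $K((t))$-points.

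For a linear algebraic group $G$, the map $H^1(K,G)\to H^1(K((t)),G)$ is injective \cite[Theorem 5.4]{FG}. So $\bar J_1$ has a $K$-point. For $n\geq1$, the map $\bar J_{n+1}\to\bar J_n$ is a torsor under a unipotent group, so this point lifts to all orders.
\end{proof}

\subsection{The motivic Behrend function}

\begin{para}[Orientations]\label{para-ori}
Let $\X$ be $(-1)$-shifted symplectic. An \emph{orientation} is a square root of the determinant $K_\X$ of its cotangent complex. For a complex $T$ over a field, put
\[
r(T)=\sum_{i\leq0}(-1)^i\dim H^i(T).
\]
Let $T_x$ be the tangent complex at $x\in X(k)$. The symplectic form identifies $H^{1-i}(T_x)$ with $H^i(T_x)^\vee$. So $\det H^{\leq0}(T_x)$ is a square root of $\det T_x$, which we call the \emph{cohomological} square root. Its ratio with the square root given by the orientation is a class
\[
o_x\in k^\times/k^{\times2}.
\]
Sign conventions play no role, since all elements of $\K^\times$ are squares.
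\end{para}

\begin{para}[The d-critical structure]\label{para-dcrit}
Let $Z$ be a closed subscheme of a smooth variety $U$, with ideal $I$. Joyce's sheaf
\[
\mathcal S_Z=\ker\bigl(d\colon\mathcal O_U/I^2\to\Omega_U/I\Omega_U\bigr)
\]
is independent of $U$ and functorial in $Z$ \cite{Joyce}. The symplectic form gives sections $s$ of $\mathcal S_Z$ for all $Z\to X$, compatible with pullback and with field extensions. See \cite[Theorem 3.18]{BBBBJ}, and \cite[Theorem 6.3]{KKPS} for higher stacks. We recall the construction on a chart $\fS\to\X$. The other sections are pulled back from charts, \'etale locally.

Near a given closed point, $\fS=\Spec A$, where $A^0$ is smooth with \'etale coordinates $z_i$, the graded algebra $A$ is free over $A^0$, and the differential of the cotangent complex vanishes at the point \cite[Theorem 4.1]{BBJ}. A closed $2$-form of degree $-1$ is equivalent to $d_{\mathrm{dR}}\alpha$, for a pair $g\in A^0$, $\alpha\in(\Omega^1_A)^{-1}$ with $d_{\mathrm{dR}}g+d\alpha=0$ and with $g$ vanishing on the reduced truncation. The pair is unique up to adding $(d\beta,\ d_{\mathrm{dR}}\beta+d\beta')$, where $\beta\in A^{-1}$ and $\beta'\in(\Omega^1_A)^{-2}$ \cite[Proposition 5.7]{BBJ}. Using $\beta$, arrange that $\alpha=\sum\eta_i\,d_{\mathrm{dR}}z_i$. Then $s$ is the class of $g$.
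\end{para}

\begin{lemma}\label{lem-chart}
After shrinking around the given point, the truncation of $\fS$ is $S=\Crit(g)\subset U=\Spec A^0$. Let $d$ be its relative dimension over $X$. There is a $\mu_2$-torsor $Q$ on $S$ such that for each $u\in S(k)$, with image $x\in X(k)$,
\begin{equation}\label{eq-chart}
r(T_x)+\rk q_u=\dim U-d,\qquad o_x\cdot\disc q_u=Q_u ,
\end{equation}
where $q_u$ is the non-degenerate part of the Hessian of $g$ at $u$.
\end{lemma}

We call such an $S$ a \emph{critical chart}. For $1$-stacks the lemma is contained in \cite{Joyce,BBBBJ}, and $Q$ is the orientation torsor used there.

\begin{proof}
The relative tangent complex of $\fS\to\X$ lies in degrees $\leq0$. So at every point, $H^i(T_\fS)\to H^i(T_\X)$ is surjective for $i=0$ and bijective for $i\geq1$. Hence the map $H^0(T_\fS)\to H^1(T_\fS)^\vee$ given by the $2$-form is surjective. At the given point, this says that the $\eta_i$ generate $A^{-1}$. Since $d\eta_i=\pm\partial g/\partial z_i$, we get $S=\Crit(g)$ nearby. The long exact sequence gives $r(T_x)=\dim T_uS-d$, which is the first equality.

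The $\eta_i$ define a map from $\fS$ to the derived critical locus of $g$, compatible with the $2$-forms. Let $C=[T_U\to\Omega_U]$ be the Hessian complex on $S$. We obtain a sequence
\[
T_\fS\longrightarrow C\oplus T_\X\longrightarrow T_\fS^\vee[-1]
\]
on $S$, with a null-homotopy of the composite. By the previous paragraph and $H^0(T_\fS)=H^0(C)$, it induces short exact sequences on cohomology at every point. It is therefore an exact triangle, and
\[
\det C\otimes\det T_\X\cong(\det T_\fS)^{2}.
\]
As $\det C=(\det T_U)^2$, this gives a square root of $\det T_\X$ on $S$. Let $Q$ be its ratio with the orientation.

At a point, the short exact sequences in degrees $i$ and $1-i$ are dual to each other. So the product of the cohomological square roots of $\det C$ and $\det T_\X$ is $\det T_\fS$. The cohomological square root of $\det C$ differs from $\det T_U$ by $\disc q_u$. This gives the second equality.
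\end{proof}

\begin{para}[Hulls]\label{para-hull}
Let $x\in X(k)$ and $V=H^0(T_x)$. Consider an extension of Artinian local $k$-algebras with residue field $k$ whose ideal $J$ is killed by the maximal ideal. The obstruction to lifting a deformation of $x$ lies in $H^1(T_x)\otimes J$. If it vanishes, the space of lifts is a torsor under $\Omega^\infty(T_x\otimes J)$ \cite[\S1.4]{HAG}.

Schlessinger's construction \cite{Sch} thus applies. Start with the tautological deformation over $k[[V]]/I_1$, where $I_1=\m^2$. Given a deformation over $H_n=\Spec k[[V]]/I_n$, let $I_{n+1}/\m I_n$ be the image of the obstruction $H^1(T_x)^\vee\to I_n/\m I_n$, and choose a lift to $H_{n+1}$. The result is a formally smooth morphism
\[
H=\Spf k[[V]]/I\longrightarrow X_k,\qquad I\subset\m^2,
\]
called a \emph{hull} at $x$. Any other formally smooth germ at $x$ lifts to $H$. The lift is surjective on tangent spaces, hence formally smooth. So such a germ is the product of $H$ with a formal disc. In particular this holds for completions of charts, and hulls are unique up to isomorphism and compatible with field extensions.

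The sections $s$ on the $H_n$ define a class in $k[[V]]/I^2$. Any representative $f_x\in k[[V]]$ is called a \emph{minimal potential} at $x$.
\end{para}

\begin{lemma}\label{lem-min}
We have $f_x\in\m^3$ and $I=(\partial f_x)$, and $f_x$ is unique up to equivalence.

Let $u$ be a $k$-point of a critical chart $S=\Crit(g)$ above $x$. Suppose that the germ of $g$ at $u$ is split, in any way, as a sum $g_1+q_u$ in separate variables, with $g_1\in\m^3$. Then there are coordinates $(z,w)$ in which $g_1=f_x(z)$, and in which the map $\hat S_u\to X$ is the projection to $H$ followed by $H\to X$.
\end{lemma}

\begin{proof}
Such $u$ exists by Lemma~\ref{lem-lift}, and splittings exist by the formal Morse lemma. The completion $\hat S_u$ is $\Crit(g_1)$, and is also the product of $H$ with a disc. Both embeddings are minimal, so the isomorphism extends to the ambient spaces. Now $g_1$ and $f_x(z)$ both represent $s$, so they differ by an element of $(\partial g_1)^2$. Lemma~\ref{lem-series}\,(i) gives the coordinates. It follows that $f_x\in\m^3$ and $I=(\partial f_x)$. Uniqueness follows from Lemma~\ref{lem-series}\,(i) again.
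\end{proof}

\begin{para}[Definition]\label{para-nu}
The \emph{motivic Behrend function} of $\X$ is
\begin{equation}\label{eq-nu}
\nu_\X(x)=\LL^{-r(T_x)/2}\cdot\phi(f_x)\cdot\Upsilon(o_x)\ \in\ \M(k).
\end{equation}
In Lemma~\ref{lem-min}, one can take $g_1$ to be the restriction of $g$ to a smooth subvariety, cut out by $\rk q_u$ of its partial derivatives. So after adding unused variables, $f_x$ is equivalent to the germ of a regular function. Thom--Sebastiani then gives
\begin{equation}\label{eq-ts}
\phi(f_x+q)=\phi(f_x)\cdot\LL^{\rk q/2}\cdot\Upsilon(\disc q)
\end{equation}
for each non-degenerate quadratic form $q$ in new variables. Together with \eqref{eq-chart}, this shows that on a critical chart,
\[
\nu_\X|_S=\LL^{(d-\dim U)/2}\cdot(1-\psi_g)\cdot\Upsilon(Q).
\]
Hence $\nu_\X$ is constructible, by Lemma~\ref{lem-lift}. The last formula is the one that characterizes the motivic Behrend function in \cite{BBBBJ} and \cite[\S2.5]{Bu}, so our definition extends theirs.
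\end{para}

\section{Graded and filtered points}

We show that the filtrations with a given associated graded point can be read off from its formal neighbourhood. We then describe that neighbourhood by an invariant power series.

\subsection{Definition and deformation theory}

\begin{para}
Let $X$ be the truncation of a derived Artin stack $\X$, not necessarily symplectic. Let $\gamma\colon B\mathbb G_{\mathrm m,k}\to X$ be a graded point, with underlying point $x$. The tangent complex $T=T_x$ splits into weight pieces $T_n$. Write $T_+$ and $T_-$ for the parts of positive and negative weight. The tangent complex of $\Grad(\X)$ at $\gamma$ is $T_0$, and that of $\Filt(\X)$ at the split filtration is $T_0\oplus T_+$; compare \cite[\S1.2]{HL}.

When $\X$ is $(-1)$-shifted symplectic, $H^i(T_n)$ is dual to $H^{1-i}(T_{-n})$. Therefore
\begin{equation}\label{eq-vdim}
\vdim_\gamma\Filt(\X):=\rk(T_0\oplus T_+)=r(T_+)-r(T_-).
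\end{equation}
\end{para}

\begin{para}[Formal filtrations]\label{para-formal}
Let $\Theta_n=[\Spec(\K[t]/t^{n+1})/\Gm]$. Let $\cF_n$ be the classical stack over $k$ of maps $\Theta_n\to X$ whose restriction to $\Theta_0=B\Gm$ is identified with $\gamma$. For a complex $E$ over $k$, put $\mathbb V(E)=\prod_{i\geq0}K(H^{-i}(E),i)$.

By deformation theory, the base change of $\cF_n\to\cF_{n-1}$ to an affine scheme is the stack of null-homotopies of an obstruction in $\mathbb V(T_n[1])$. So this morphism is Artin of finite type, and its non-empty fibres are isomorphic to $\mathbb V(T_n)$. As $\cF_0$ is a point, every $\cF_n$ is unipotent. Only finitely many weights occur in $H^{\leq1}(T)$, so the tower is eventually constant. Its limit $\cF_\gamma$ is the \emph{stack of formal filtrations} of $\gamma$. Restriction gives a morphism $\gr^{-1}(\gamma)\to\cF_\gamma$.
\end{para}

\subsection{Algebraization of filtered points}

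\begin{theorem}\label{thm-alg}
For every Artin stack $X$ and every field $K$, the map
\[
\Map(\Theta_K,X)\longrightarrow\lim_n\Map(\Theta_{n,K},X)
\]
is an equivalence. In other words, each $\gr^{-1}(\gamma)\to\cF_\gamma$ is an equivalence on field-valued points.
\end{theorem}

\begin{para}[Integration over the fibre]\label{para-int}
By the theorem, $\gr^{-1}(\gamma)$ and $\cF_\gamma$ have the same motivic functions. We define $\int_{\gr^{-1}(\gamma)}$ to be $\int_{\cF_\gamma}$. If $\gr^{-1}(\gamma)$ is itself an Artin stack of finite type, then it has the same homotopy groups as $\cF_\gamma$, and a presentation of it presents $\cF_\gamma$. So in that case we recover the integral of \S\ref{para-unip}.
\end{para}

\begin{para}\label{para-principle}
The proof of Theorem~\ref{thm-alg} takes up the rest of this subsection. We repeatedly use the following remark. Let $\cP$ be a prestack over a noetherian $\K$-algebra $R$. \emph{If $Y(R)\to Y(\cP)$ is surjective on $\pi_0$ for all Artin stacks $Y$ over $R$, then it is an equivalence for all such $Y$.} Indeed, the hypothesis also applies to the stack of paths between two $R$-points of $Y$, to the stacks of paths between paths, and so on.
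\end{para}

\begin{lemma}\label{lem-glue}
Let $X$ be an Artin stack and $E$ a field. Then
\[
X(E[[t]])\simeq\lim_nX(E[t]/t^n),\qquad
X(E[t])\simeq X(E[[t]])\times_{X(E((t)))}X(E[t^{\pm1}]).
\]
\end{lemma}

The second equivalence is formal gluing; compare Moret-Bailly \cite{MB} for $1$-stacks.

\begin{proof}
Put $\hat O=E[[t]]$ and $L=E((t))$. A compatible system of points modulo $t^n$ of an Artin stack over $\hat O$ lifts to a chart, by Lemma~\ref{lem-lift} and smoothness. It therefore comes from an $\hat O$-point of the chart. By \S\ref{para-principle}, this proves the first equivalence. It also shows that $\hat O$-points lift to charts.

Next we make an observation. Let $R$ be an Artin stack over $\hat O$, and $Z\to R$ a morphism from an $L$-variety. Then \emph{the set of points of $Z(L)$ whose image extends to $R(\hat O)$ is $t$-adically open.} To see this, lift one such extension to a chart $R'\to R$, and lift the resulting $L$-point of $Z\times_RR'$ to a chart $Z'$. The subset $R'(\hat O)\subset R'(L)$ is open, and the smooth morphism $Z'\to Z$ is open on $L$-points.

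Let $O$ be the henselization of $E[t]$ at $(t)$, and put $L^h=O[1/t]$. By \'etale descent, we may replace $E[t]$ and $E[t^{\pm1}]$ by $O$ and $L^h$ in the second claim. By \S\ref{para-principle}, it suffices to glue points $\hat y\in Y(\hat O)$ and $y\in Y(L^h)$ identified over $L$, where $Y$ is an Artin stack over $O$.

Lift $\hat y$ to a point $\hat u$ of a chart $U\to Y$. The stack $W=U\times_{Y,y}\Spec L^h$ is smooth over $L^h$, and $\hat u$ defines a point $w\in W(L)$. Lift $w$ to a chart $W'$ of $W$. Pairing with $w$ gives a morphism $W'_L\to U\times_YU$, whose value at $w$ is the diagonal point of $\hat u$. Since $L^h$ is henselian and $W'$ is smooth, $W'(L^h)$ is dense in $W'(L)$. By the observation, some $w'\in W'(L^h)$ has an image that extends to a point $\rho\in(U\times_YU)(\hat O)$.

The projections of $\rho$ are $\hat u$ and a point $u'\in U(\hat O)\cap U(L^h)=U(O)$. The image of $u'$ in $Y(O)$ is identified with $\hat y$ by $\rho$, and with $y$ by $w'$. These identifications are compatible over $L$ by construction.
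\end{proof}

\begin{para}[The generic nerve]
Assume now that $K$ is algebraically closed. For $q\geq0$, let $E_q=K(t_i/t_j)$ be the field of homogeneous rational functions of degree $0$ in $t_0,\dots,t_q$. Put
\[
A_q=E_q[t],\qquad B_q=E_q[t^{\pm1}],\qquad \hat A_q=E_q[[t]],\qquad L_q=E_q((t)),
\]
where $t$ is any of the $t_i$. Substitution of variables makes these into semi-cosimplicial rings. Write $\Tot$ for the limit of a semi-cosimplicial space.

For a $\Gm$-scheme $Z$, the nerve of $Z\to[Z/\Gm]$ has terms $(\Gm^{q+1}\times Z)/\Gm$, and $E_q$ is the function field of $\Gm^{q+1}/\Gm$. Taking generic fibres gives $A_\bullet$ for $Z=\A^1$, and $B_\bullet$ for $Z=\Gm$. The next lemma, in the spirit of Weil's theorem on birational group laws, says that nothing is lost.
\end{para}

\begin{lemma}\label{lem-generic}
For an Artin stack $X$ of finite type over $K$, we have
\[
\Tot X(A_\bullet)\simeq X(\Theta_K),\qquad
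\Tot X(A_\bullet/t^{n+1})\simeq X(\Theta_{n,K}),\qquad
\Tot X(B_\bullet)\simeq X(K).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the relevant $\Gm$-scheme, and choose $m$ such that $X$ is $(m-2)$-truncated. Then $\Tot$ depends only on the terms with $q\leq m$, so it is a finite limit.

Let $U_m\subset\Gm^{m+1}$ be a dense open subset, invariant under $\Gm$ and under permutations. Let $U_q\subset\Gm^{q+1}$ be its projection for $q\leq m$. These form a truncated semi-simplicial scheme with surjective face maps.

For a local $K$-algebra $R$, the realization of $U_\bullet(R)$ is $(m-1)$-connected. Indeed, if $\sigma\in U_q(R)$ and $q<m$, then $(\sigma,g)\in U_{q+1}(R)$ for all but finitely many $g\in K^\times$, as can be checked on the residue field. So every finite subcomplex of dimension less than $m$ can be coned off.

The map from the colimit of $(U_\bullet\times Z)/\Gm$ to $[Z/\Gm]$ becomes $|U_\bullet|\times Z\to Z$ after base change to $Z$. Its fibres are thus locally $(m-1)$-connected, and it induces an equivalence on maps to $X$. Now take the filtered colimit over all $U_m$. It commutes with the finite limit, the $U_q$ become arbitrarily small, and $X$ is locally of finite presentation. The lemma follows.
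\end{proof}

\begin{lemma}\label{lem-punctured}
For an Artin stack $X$ of finite type over $K$, the map $X(K)\to\Tot X(L_\bullet)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cP$ be the colimit of $\Spec L_\bullet$. By \S\ref{para-principle}, it suffices to show that every map $\cP\to X$ is homotopic to a constant map. All groups below are smooth, so \'etale and flat cohomology agree. By Lemma~\ref{lem-generic} for $K(G,i)$, the colimit of $\Spec B_\bullet$ has the cohomology of a point with coefficients in any commutative algebraic group $G$.

\emph{Step 1: functions.} The complex $B_\bullet=\bigoplus_nE_\bullet t^n$ has cohomology $K$, in degree $0$. So $E_\bullet t^n$ is acyclic for $n\neq0$. Taking sums and products, we see that $t\hat A_\bullet$ is acyclic and that $H^*(\cP,\Ga)=K$. A map from $\cP$ to a scheme has a single point as its image, so it factors through an affine open subscheme. It is therefore constant.

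\emph{Step 2: $H^i(\cP,G)=0$ for commutative $G$ and $i>0$.} By d\'evissage and Step 1, we may assume that $G$ is finite, $\Gm$, or an abelian variety.

If $G$ is finite, then $B_q\to L_q$ induces an isomorphism on cohomology, both sides being $H^*(E_q,G)\oplus H^{*-1}(E_q,G(-1))$. This gives the claim for finite $G$.

In the other two cases, multiplication by a positive integer on $G$ is surjective with finite kernel. So $H^i(\cP,G)$ is a $\Q$-vector space for $i>0$. The higher cohomology of $G$ over a field is torsion, so $H^i(\cP,G)$ is computed by the complex $G(L_\bullet)\otimes\Q$. The logarithm gives
\[
G(L_\bullet)=G(B_\bullet)\oplus(\operatorname{Lie}G\otimes t\hat A_\bullet).
\]
For an abelian variety, we use here that $G(L_q)=G(\hat A_q)$ and $G(E_q)=G(B_q)=G(K)$. The second summand is acyclic by Step 1. For an abelian variety the first is constant, so it has no higher cohomology. For $\Gm$ it has no higher rational cohomology, by the remark on $B_\bullet$ above and because $H^j(B_q,\Gm)$ is torsion for $j>0$.

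\emph{Step 3: torsors on $\cP$ under any algebraic group $G$ are trivial.} First let $G=\GL(n)$. A torsor is a matrix $g(t_0,t_1)\in\GL(n,L_1)$ with
\[
g(t_0,t_1)\,g(t_1,t_2)=g(t_0,t_2).
\]
Let $\Lambda$ be the set of $v\in K((t))^n$ such that $g(t_0,t_1)\,v(t_1)$ is integral. It lies between $t^NK[[t]]^n$ and $t^{-N}K[[t]]^n$ for some $N$. So it is a lattice, cut out by $K$-linear conditions on finitely many coefficients.

The field $E=K(t_2/t_1)$ is linearly disjoint from $K(t_0/t_1)$. Hence the same integrality condition on vectors in $E((t_1))^n$ defines $\Lambda\otimes E[[t_1]]$. For $v\in\Lambda$, the vector $g(t_1,t_2)\,v(t_2)$ satisfies this condition, by the cocycle identity. Thus $g$ is integral in a basis of $\Lambda$. The cocycle identity also forces $\det g$ to have valuation $0$, so $g\in\GL(n,\hat A_1)$.

By Lemma~\ref{lem-generic} for $B\GL(n)$, the cocycle now defines a compatible system of graded free modules over the rings $K[t]/t^j$. Choose compatible homogeneous bases. Then $g$ becomes diagonal, with entries $(t_0/t_1)^{a_i}$, and this is a coboundary over $L_\bullet$.

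If $G\subset\GL(n)$ is linear, a $G$-torsor is therefore pulled back from $\GL(n)/G$, and is trivial by Step 1. A general $G$ is an iterated extension of linear groups and an abelian variety, by Chevalley's theorem. Step 2 completes the argument.

\emph{Step 4: the general case.} A map $\cP\to X$ factors through one gerbe of a stratification as in \S\ref{para-unip}. By Step 1, it factors through the fibre over a $K$-point of $\pi_0$ of that gerbe. This fibre is a connected truncated stack with a $K$-point, and its homotopy sheaves $\pi_i$ are algebraic groups. The obstructions to lifting our map through its Whitehead tower lie in $H^i(\cP,\pi_i)$. They vanish by Steps 2 and 3, so the map is homotopic to a constant map.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm-alg}]
We work over a fixed graded point $\gamma$. A filtration of $\gamma$ factors through any open substack containing the underlying point, so we may assume that $X$ is of finite type. Both $\gr^{-1}(\gamma)$ and $\cF_\gamma$ are then truncated \'etale sheaves that commute with filtered colimits of rings. So we may assume that $K$ is algebraically closed.

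Apply Lemma~\ref{lem-glue} to the fields $E_q$, and take $\Tot$. By Lemma~\ref{lem-generic}, this gives
\[
X(\Theta_K)\simeq\Bigl(\lim_nX(\Theta_{n,K})\Bigr)\times_{\Tot X(L_\bullet)}X(K).
\]
The theorem follows from Lemma~\ref{lem-punctured}. \qed
\end{para}

\subsection{Local structure}

\begin{para}[The equivariant hull]\label{para-eq-hull}
From now on, $\X$ is oriented and $(-1)$-shifted symplectic. Fix $\gamma\in\Grad(\X)(k)$, with underlying point $x$, and write $V=H^0(T)=V_+\oplus V_0\oplus V_-$.

As in Rim \cite{Rim}, the construction of \S\ref{para-hull} can be made equivariant. Equivariant obstructions and lifts are governed by the weight $0$ part of $T\otimes J$, which is a direct summand. So by induction the ideals $I_n$ are graded, and the lifts can be chosen to be compatible maps $[H_n/\Gm]\to X$ that extend $\gamma$.

The hull then has the lifting property for equivariant small extensions as well. Indeed, if a lift to $X$ is given, the lifts to $H$ form a non-empty affine space, which has a fixed point. The fixed points form a torsor under $(V\otimes J)^{\Gm}$, and so do the isomorphism classes of equivariant lifts to $X$.

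The two maps $\Gm\times H_n\to X$ given by the action and by the projection are isomorphic. So the class of $s$ in $k[[V]]/I^2$ is invariant. Taking the weight $0$ part of a representative gives a \emph{$\Gm$-invariant minimal potential} $f\in k[[V]]$. Put $f^0=f|_{V_0}$.
\end{para}

\begin{para}[The Behrend function at a graded point]\label{para-nu-grad}
By the equivariant lifting property, the fixed locus $H^{\Gm}=\Crit(f^0)$ is a hull of $\Grad(X)$ at $\gamma$. The series $f^0$ represents the pullback of $s$, so it is a minimal potential for the pullback of the symplectic form. It is unique up to equivalence, by Lemma~\ref{lem-series}\,(i).

The symplectic form gives $\det T_-\cong\det T_+$, so $\det T\cong\det T_0\otimes(\det T_+)^2$. The induced orientation of $\Grad(\X)$ is defined by this isomorphism \cite[Theorem 3.1.6]{Bu}. Since $\det H^{\leq0}(T_-)\cong\det H^{\geq1}(T_+)$, the cohomological square root of $\det T$ is that of $\det T_0$ tensored with $\det T_+$. Hence the orientation class at $\gamma$ is $o_x$.

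Definition \eqref{eq-nu} thus applies to $\Grad(\X)$ at $\gamma$, whether or not this stack is algebraic, and gives
\begin{equation}\label{eq-nu-grad}
\nu_{\Grad(\X)}(\gamma)=\LL^{-r(T_0)/2}\cdot\phi(f^0)\cdot\Upsilon(o_x).
\end{equation}
\end{para}

\begin{para}
In homogeneous coordinates, the partial derivatives of $f$ are homogeneous, so they restrict to polynomials on $V_+$. Let $S_+\subset V_+$ be their zero scheme. A point $v$ of $S_+$ defines an equivariant formal arc $t\mapsto t\cdot v$ in $H$. This gives a morphism $p\colon S_+\to\cF_\gamma$.
\end{para}

\begin{lemma}\label{lem-fibres}
Every field-valued point of $\cF_\gamma$ lifts to $S_+$, and the fibre of $p$ over it has volume $\LL^{\dim V_+-r(T_+)}$.
\end{lemma}

\begin{proof}
Let $S_n$ be the scheme of equivariant maps $\Spec k[t]/t^{n+1}\to H$ that send $\{t=0\}$ to the origin. Then $S_0$ is a point, and $S_n=S_+$ for large $n$. Given $\varphi\in\cF_\gamma(K)$, let $W_n$ be the fibre of $S_n\to\cF_n$ over the image of $\varphi$.

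By the equivariant lifting property, every field-valued point of $W_{n-1}$ lifts to $W_n$. The fibre over it is the fibre of $V_n\to\mathbb V(T_n)$, namely
\[
\prod_{i\geq1}K(H^{-i}(T_n),\,i-1).
\]
This has volume $\LL^{\dim V_n-r(T_n)}$. Apply Lemma~\ref{lem-fubini} for $n=1,2,\dots$ in turn.
\end{proof}

\section{The main results}

We first prove the identity for an invariant power series, and then deduce it for all stacks. Finally, we spell out two special cases.

\subsection{The local version}

\begin{para}
Let $V$ be a finite-dimensional representation of $\Gm$ over a field $k$. Let $f\in k[[V]]$ be invariant, with $f(0)=0$, and put $f^0=f|_{V_0}$. A monomial on $V_0\oplus V_-$ can be completed to an invariant monomial in only finitely many ways. So $f\in k[V_+][[V_0\oplus V_-]]$, and $f$ vanishes on $V_+$. For $v\in V_+(K)$, the Taylor series
\[
f_v(z)=f(v+z)\ \in\ K[[V]]
\]
is therefore defined, and has no constant term.
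\end{para}

\begin{theorem}\label{thm-local}
The function $v\mapsto\phi(f_v)$ on $V_+$ is constructible, and
\[
\int_{v\in V_+}\phi(f_v)=\LL^{\dim V_+}\cdot\phi(f^0)\qquad\text{in }\M(k).
\]
\end{theorem}

\begin{proof}
We may assume that $f\neq0$, and prove the statement for $\psi$. Let $B=k[V]^{\Gm}$, let $\hat B$ be its completion at the origin, and put $\tilde V=V\times_{\Spec B}\Spec\hat B$. Then $f\in\hat B$. The scheme $\tilde V$ is regular and excellent. It is connected, since every non-empty closed invariant subset contains the origin. It contains $V_+$, along which it has the same completed local rings as $V$. Its fixed locus is $\Spec k[[V_0]]$.

Let $h\colon Z\to\tilde V$ be the functorial log resolution of $f$. Its centres are invariant, so $\Gm$ acts on $Z$, and $Z$ is covered by invariant affine open subschemes. Let $Y=h^{-1}(V_+)$, a $k$-variety. By \eqref{eq-regular}, the function $\psi(f_v)$ is constructible, and its integral is $\int_Y\Psi$.

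As $Y$ is proper over $V_+$, each of its points has a limit as $t\to0$. The limit map $\ell\colon Y\to h^{-1}(0)^{\Gm}$ is piecewise a morphism. We compute the integral of $\Psi$ over the fibre $\ell^{-1}(p)$ at a field-valued point $p$. By \S\ref{para-regular} we may extend $k$, and assume that $p$ is rational.

On a small invariant affine neighbourhood of $p$, choose homogeneous regular parameters $z_i$ at $p$, of weights $w_i$, such that
\[
f=u\prod_{i\in I}z_i^{N_i},\qquad\sum_{i\in I}N_iw_i=0,
\]
with $u$ an invariant unit and $N_i>0$. The fibre $\ell^{-1}(p)$ is cut out by the homogeneous functions of weight $\leq0$ that vanish at $p$. Its ring of functions is positively graded, with completion $k[[z_i:w_i>0]]$. So it is the affine space with coordinates $z_i$, $w_i>0$. The unit $u$ is constant on it. There are two cases.

\emph{Case 1: $w_i\neq0$ for some $i\in I$.} Then $I_+=\{i\in I\mid w_i>0\}$ is a non-empty proper subset of $I$. For $J\subset I_+$, consider the stratum of $\ell^{-1}(p)$ where $z_j\neq0$ for $j\in J$, and $z_i=0$ for $i\in I\setminus J$. By \eqref{eq-monomial}, up to a power of $\LL$ independent of $J$, it contributes
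\[
(1-\LL)^{|I|-|J|-1}[W_J],\qquad
W_J=\Bigl\{u(p)\,\tau^{m_{I\setminus J}}\prod_{j\in J}z_j^{N_j}=1\Bigr\}\subset\Gm\times\Gm^J .
\]
The monomial in this equation is the $m_I$-th power of a primitive character, on which $\hat\mu$ acts through the standard character of $\mu_{m_I}$. Extend it to a basis of characters. The action on the other basis elements is linear, so $[W_J]=(\LL-1)^{|J|}[W_\varnothing]$. The contribution of $J$ is thus $(-1)^{|J|}$ times that of $\varnothing$. Summing over $J$ gives $\int_{\ell^{-1}(p)}\Psi=0$.

\emph{Case 2: $w_i=0$ for all $i\in I$.} The fixed locus $Z^{\Gm}$ is regular, and is cut out at $p$ by the $z_i$ with $w_i\neq0$. So this case occurs exactly when $f$ is not identically zero on the component $C$ of $Z^{\Gm}$ through $p$. Since $h$ is an isomorphism over $\{f\neq0\}$, this means that $f^0\neq0$ and that $C$ is the strict transform of $\Spec k[[V_0]]$. The weights of the normal bundle are constant along $C$, so $\ell^{-1}(p)$ has dimension $\dim V_+$. By \eqref{eq-monomial}, $\Psi$ is constant on $\ell^{-1}(p)$, and
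\[
\int_{\ell^{-1}(p)}\Psi=\LL^{\dim V_+}\,\Psi(p).
\]
Moreover, $C$ is a log resolution of $f^0$, and $\Psi(p)$ is the same whether computed on $Z$ or on $C$.

Integrating over $p$ gives $\int_Y\Psi=\LL^{\dim V_+}\psi(f^0)$. If $f^0=0$, only Case 1 occurs, and both sides vanish.
\end{proof}

\subsection{The global version}

\begin{theorem}\label{thm-main}
Let $\X$ be an oriented $(-1)$-shifted symplectic Artin stack over $\K$, let $k$ be a field, and let $\gamma\in\Grad(\X)(k)$. Then $\nu_\X\circ\ev_1$ is a constructible function on $\cF_\gamma$, and
\[
\int_{\varphi\in\gr^{-1}(\gamma)}\nu_\X(\ev_1(\varphi))
=\LL^{\vdim_\gamma\Filt(\X)/2}\cdot\nu_{\Grad(\X)}(\gamma)
\qquad\text{in }\M(k).
\]
\end{theorem}

We keep the notation $x$, $T$, $V$, $H$, $f$, $S_+$ of the previous section. By Theorem~\ref{thm-alg}, each $v\in S_+(K)$ determines a filtration $\varphi_v\colon\Theta_K\to X$ whose completion is $p(v)$. The main point is that $f$ still computes the Behrend function at the open point of $\varphi_v$.

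\begin{lemma}\label{lem-value}
For every $v\in S_+(K)$, we have
\[
\nu_\X(\ev_1(\varphi_v))=\LL^{-r(T)/2}\cdot\phi(f_v)\cdot\Upsilon(o_x)\qquad\text{in }\M(K).
\]
\end{lemma}

\begin{proof}
Put $x'=\ev_1(\varphi_v)\in X(K)$ and $L=K((t))$. Since $f_v\in\m^2$, we can split it over $K$ as $f'+q$, where $f'\in\m^3$ and $q$ is a non-degenerate quadratic form in separate variables.

By Lemma~\ref{lem-lift}, $x$ lifts to a $k$-point $u$ of a critical chart $S=\Crit(g)\subset U$. By Lemma~\ref{lem-min}, there are formal coordinates $(z,w,y)$ at $u$ in which $g=f(z)+q_u(y)$, and in which $\hat S_u\to X$ is given by the projection to $H$. Consider the arc
\[
\alpha=(t\cdot v,0,0)\colon\ \Spec K[[t]]\longrightarrow S .
\]
Its image in $X$ agrees with $\varphi_v$ modulo all powers of $t$, compatibly. By Lemma~\ref{lem-glue}, the two agree over $K[[t]]$. So the generic point $u'\in S(L)$ of $\alpha$ lies above $x'_L$.

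Taylor expansion along $\alpha$ turns formal coordinates at $u$ into formal coordinates at $u'$. Indeed, if $\theta$ expresses \'etale coordinates on $U$ in terms of $(z,w,y)$, then $\theta(\alpha+\cdot)-\theta(\alpha)$ is a change of coordinates over $K[[t]]$. By the invariance of $f$, the germ of $g$ at $u'$ is therefore
\[
f(t\cdot v+z)+q_u(y)=f_v(t^{-1}\cdot z)+q_u(y).
\]
This is equivalent over $L$ to $f'+q+q_u$. We draw two conclusions.

First, by Lemma~\ref{lem-min} at $u'$, the series $f'$ and $f_{x'}$ become equivalent over $L$ after adding unused variables. Both are defined over $K$, so the same holds over $K$, by Lemma~\ref{lem-series}\,(ii). By \eqref{eq-ts},
\begin{equation}\label{eq-pf-1}
\phi(f_v)=\phi(f_{x'})\cdot\LL^{\rk q/2}\cdot\Upsilon(\disc q)\qquad\text{in }\M(K).
\end{equation}

Second, $q_{u'}\cong q\oplus q_u$. Apply \eqref{eq-chart} at $u$ and at $u'$, and note that the torsor $\alpha^*Q$ on $\Spec K[[t]]$ is constant. This gives
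\begin{equation}\label{eq-pf-2}
r(T_{x'})+\rk q=r(T),\qquad o_{x'}\cdot\disc q=o_x .
\end{equation}
The last equality is obtained in $L^\times/L^{\times2}$. It holds in $K^\times/K^{\times2}$, because this group injects into $L^\times/L^{\times2}$.

Substituting \eqref{eq-pf-1} and \eqref{eq-pf-2} into the definition \eqref{eq-nu} of $\nu_\X(x')$ proves the lemma.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm-main}]
Let $a=\nu_\X\circ\ev_1$, viewed as a motivic function on $\cF_\gamma$. By Lemma~\ref{lem-value} and Theorem~\ref{thm-local}, $p^*a$ is constructible on $S_+$. By Lemma~\ref{lem-fibres}, $a$ is then constructible. Since $\phi(f_v)=0$ for $v\in V_+\setminus S_+$, we obtain
\begin{align*}
\int_{\cF_\gamma}a
&=\LL^{r(T_+)-\dim V_+}\int_{S_+}p^*a
&&\text{by Lemmas \ref{lem-fubini} and \ref{lem-fibres},}\\
&=\LL^{r(T_+)-\dim V_+-r(T)/2}\,\Upsilon(o_x)\int_{V_+}\phi(f_v)
&&\text{by Lemma \ref{lem-value},}\\
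&=\LL^{r(T_+)-r(T)/2}\,\Upsilon(o_x)\,\phi(f^0)
&&\text{by Theorem \ref{thm-local},}\\
&=\LL^{(r(T_+)-r(T_-))/2}\,\nu_{\Grad(\X)}(\gamma)
&&\text{by \eqref{eq-nu-grad}.}
\end{align*}
By \eqref{eq-vdim}, the last exponent is $\vdim_\gamma\Filt(\X)/2$. \qed
\end{para}

\subsection{Two special cases}

\begin{corollary}\label{cor-affine}
Let $\X$ be an oriented $(-1)$-shifted symplectic stack whose truncation is an algebraic stack in the sense of \textup{\cite{Bu}}, with affine stabilizers. Then $\nu_\X$ and $\nu_{\Grad(\X)}$ define elements of the rings $\hat\M{}^{\hat\mu}$ of \textup{\cite{Bu}}, and \eqref{eq-bu} holds in $\hat\M{}^{\hat\mu}(\Grad(X))$.
\end{corollary}

\begin{proof}
Here $\Grad(X)$ and $\Filt(X)$ are algebraic with affine stabilizers, and $\gr$ is of finite type \cite[Proposition 1.1.2 and Lemma 1.3.8]{HL}. We use the base change formula, Zariski descent, and the relation $\pi_!\pi^*=[\GL(n)]$ for principal $\GL(n)$-bundles \cite[\S\S2.1--2.2]{Bu}.

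A quasi-compact stack $Y$ with affine stabilizers is stratified by quotients $[U/\GL(n)]$ of varieties \cite[Proposition 3.5.9]{Kresch}. Let $\pi\colon U\to Y$ be the corresponding maps. The relation above shows that an element of $\hat\M{}^{\hat\mu}(Y)$ is determined by its pullbacks to varieties. Given a constructible function $a$, the sum of the elements $[\GL(n)]^{-1}\pi_!(a|_U)$ pulls back to the image of $a$ on every variety. Thus every constructible function defines an element of $\hat\M{}^{\hat\mu}(Y)$, and by gluing we can drop quasi-compactness. This proves the first assertion.

It remains to check \eqref{eq-bu} after pullback to a variety $B\to\Grad(X)$. The stack $Z=B\times_{\Grad(X)}\Filt(X)$ is unipotent, by \S\ref{para-int}. Let $j\colon M\to Z$ be a presentation. Its fibre at $z$ is piecewise isomorphic to the affine space $\pi_1(Z,z)$, so $j_!(\LL^{e_Z})=1$. Hence the left side of \eqref{eq-bu} pulls back to the image of
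\[
(M\to B)_!\bigl(\LL^{e_Z}\cdot j^*\ev_1^*\nu_\X\bigr)\ \in\ \M(B).
\]
The values of this element are the integrals in Theorem~\ref{thm-main}. Since elements of $\M(B)$ are determined by their values, the identity follows.
\end{proof}

\begin{para}[Perfect complexes]
Let $\X$ be the moduli stack of all perfect complexes on a smooth projective Calabi--Yau threefold, with a chosen orientation. It is a higher Artin stack \cite{TV} with a $(-1)$-shifted symplectic form \cite{PTVV}, so Theorem~\ref{thm-main} applies to every graded perfect complex.

For example, let $E$ and $F$ be complexes defined over $k$. Let $\gamma$ be the two-step grading of $E\oplus F$ whose filtrations are the triangles $E\to G_\xi\to F$, for $\xi\in\operatorname{Ext}^1(F,E)$. Then $T_+=\operatorname{RHom}(F,E)[1]$ and $\cF_\gamma=\mathbb V(T_+)$. The symplectic form is additive under direct sums, so $f^0$ is equivalent to $f_E+f_F$. By Thom--Sebastiani, the theorem reads
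\[
\int_{\xi\in\operatorname{Ext}^1(F,E)}\nu_\X(G_\xi)
=\LL^{\chi_{\leq0}(F,E)-\chi(F,E)/2}\cdot\Upsilon(o_{E\oplus F}\,o_E\,o_F)\cdot\nu_\X(E)\cdot\nu_\X(F),
\]
where $\chi_{\leq0}(F,E)=\sum_{i\leq0}(-1)^i\dim\operatorname{Ext}^i(F,E)$. The factor $\Upsilon$ equals $1$ if the orientation is compatible with direct sums. This is the identity behind \cite[Theorem 8]{KS}, here for the Behrend function of the shifted symplectic structure and with no restriction on negative Ext groups.
\end{para}

\end{document}
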